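\documentclass{amsart}
\usepackage{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title{Positive loops of loose Legendrians from three Reeb segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 53D10; Secondary: 57R17}

\begin{abstract}
We give a short proof of G.~Liu's theorem that a closed loose Legendrian admits a contractible positive loop. This contains the main theorem of Pancholi, P\'erez and Presas, without its topological hypothesis. The loop consists of three segments of the Reeb flow of a $1$--jet space, two of them moved by a contactomorphism. The only deep input is Murphy's classification of loose Legendrians.
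\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $(M^{2n+1},\xi=\ker\alpha)$ be a co-oriented contact manifold. The relative version of the orderability problem of Y.~Eliashberg and L.~Polterovich \cite{EP} asks whether non-negative isotopies partially order a Legendrian isotopy class, or its universal cover. The obstruction is a positive loop, respectively a contractible positive loop \cite{CN2}. The zero section of a $1$--jet space lies in no positive loop \cite{CFP,CN1}. In contrast, G.~Liu \cite{Li} proved that every closed loose Legendrian lies in a contractible one.

Liu's proof builds loops of wrinkled Legendrians and resolves their singularities. D.~Pancholi, J.~L.~P\'erez and F.~Presas \cite{PPP} gave a shorter argument when $T^*L\oplus\R$ has two independent sections, and obtained contractibility when it has four. They use Gromov's $h$--principles to move $L$ into a contact product with a disk, rotate the disk, and upgrade the resulting non-negative loop by means of \cite[Prop.~4.5]{CN2}.

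Two further proofs have appeared since. G.~Dimitroglou Rizell and M.~Sullivan \cite{DRS} use fragmentation of contact isotopies and local displacement arguments to construct positive loops of non-Legendrian submanifolds. They recover Liu's theorem by squashing a loose Legendrian onto such a submanifold. J.~Hedicke and E.~Shelukhin \cite{HS} note that, for closed $M$, the energy estimates of L.~Nakamura \cite{Na} give a positive loop, though not its contractibility.

All of these proofs rest on E.~Murphy's $h$--principle \cite{Mu}. We show that almost nothing else is needed. We use it in its basic form, with no parameters, relative version or estimates. Beyond that we need only the Legendrian neighborhood and isotopy extension theorems.

\subsection{Statement of the results}

Throughout, $L$ is a closed connected $n$--manifold (for links see Remark~\ref{rem:links}). Neither $L$ nor $M$ is subject to any further assumption. The construction takes place in the $1$--jet space $J^1L$.

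\begin{theorem}\label{thm:jet}
Let $n\geq2$ and let $U\subset J^1L$ be an open neighborhood of the zero section. There is a Legendrian embedding $L\to U$ that is loose in $U$, is formally isotopic in $U$ to the zero section, and admits a contractible positive loop in $U$.
\end{theorem}

The main result follows at once.

\begin{theorem}\label{thm:loose}
Let $n\geq 2$. Every loose Legendrian embedding $L^n\to(M^{2n+1},\xi)$ admits a contractible positive loop.
\end{theorem}

This is Liu's theorem. It contains \cite[Thm.~2 and Cor.~5]{PPP}, with the hypotheses on $T^*L\oplus\R$ removed.

Here is the idea. Write $A\prec B$ if a positive isotopy leads from $A$ to $B$, and let $R_t$ be the Reeb flow of $J^1L$. If $A$ and $B$ are disjoint, the relations $A\prec B$ and $B\prec A$ survive any isotopy of $B$ in the complement of $A$. We find loose Legendrians $A$ and $B$ such that, in the complement of $A$, the Legendrian $B$ is isotopic to $R_1A$ and $R_1B$ is isotopic to $R_{-1}A$. Since $R_{-1}A\prec A\prec R_1A$, this gives
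\[
A\prec B\prec R_1B\prec A .
\]
Murphy's theorem reduces the search for $A$ and $B$ to a question about nowhere vanishing sections of $T^*L\oplus\R$, which Lemma~\ref{lem:section} answers by a formula.

For completeness, the last section reproves the two other theorems on positive loops with which \cite{PPP} opens. They play no role in the proof of Theorem~\ref{thm:loose}.

\begin{proposition}[{\cite[Thm.~3]{PPP}}]\label{prop:ot}
Let $n\geq1$ and let $M$ be connected. A Legendrian $L\subset M$ with overtwisted complement admits a positive loop.
\end{proposition}

\begin{proposition}[{\cite[Thm.~1]{PPP}}]\label{prop:product}
Let $(N,\ker\alpha_N)$ be a contact manifold and $\varepsilon>0$. Every closed Legendrian in $(N\times\D^2_\varepsilon,\ker(\alpha_N+r^2d\theta))$ admits a positive loop.
\end{proposition}

\subsection{Acknowledgements}

Several ideas below are borrowed. The invariance of $\prec$ under isotopies of links, and the fact that orderability forbids exchanging the components of an ordered link, come from work of V.~Chernov and S.~Nemirovski \cite{CN1,Ne}. In particular, Lemma~\ref{lem:slide} is essentially the argument of \cite[Lemma~2.11]{Ne}. When $\chi(L)=0$, a positive loop can also be deduced from Murphy's theorem and the result of S.~Allais and P.-A.~Arlove that orderability forces Reeb chords \cite[Cor.~1.5]{AA}. Replacing $L$ by a convenient loose representative, as in Section~\ref{sec:loose}, is common to \cite{Li,PPP,DRS}, and Lemma~\ref{lem:corners} is a standard device. What we add is Lemma~\ref{lem:section}, the three-sided loop it produces, and the argument for contractibility.

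\section{Preliminaries}

We treat Legendrians as embeddings $L\to M$, so our loops close up as parametrized Legendrians. A Legendrian isotopy $\gamma_t$ is \emph{positive} if $\alpha(\partial_t\gamma_t)>0$ at every point and every time. Contactomorphisms are assumed to preserve the co-orientation, so they preserve positivity. We write $\gamma\cdot\gamma'$ for $\gamma$ followed by $\gamma'$, and $\gamma^{-1}$ for the reversed path. The symbol $\simeq$ denotes homotopy with fixed endpoints in the space of Legendrian embeddings. A loop is \emph{contractible} if it is homotopic to the constant loop.

We use two standard facts. First, a Legendrian embedding extends to a contact embedding of a neighborhood of the zero section of $J^1L$ \cite[Example~2.5.11]{Ge}. Second, a Legendrian isotopy $\gamma_t$ in an open set $W$ has the form $\psi_t\circ\gamma_0$, where $\psi_t$ is a contact isotopy compactly supported in $W$ and $\psi_0=\mathrm{id}$ \cite[Thm.~2.6.2]{Ge}.

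\subsection{Operations with positive isotopies}

\begin{lemma}\label{lem:slide}
Let $a$ be a Legendrian embedding and let $(c_s)_{s\in[0,1]}$ be a Legendrian isotopy in $M\setminus a(L)$.
\begin{enumerate}
\item If $P$ is a positive isotopy from $a$ to $c_0$, then $P\cdot c$ is homotopic to a positive isotopy.
\item If $P$ is a positive isotopy from $c_1$ to $a$, then $c\cdot P$ is homotopic to a positive isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $c$ to a contact isotopy $\psi_s$ compactly supported in $M\setminus a(L)$. The square $(s,t)\mapsto\psi_s\circ P_t$ has sides $P$, $c$, $\psi_1\circ P$ and the constant path at $a$. Hence $P\cdot c\simeq\psi_1\circ P$, which is positive. For (2), extend $c^{-1}$ instead. The same square gives $c\cdot P\simeq\psi_1\circ P$.
\end{proof}

\begin{lemma}\label{lem:corners}
A loop obtained by concatenating $k$ positive isotopies is homotopic to a smooth positive loop.
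\end{lemma}

\begin{proof}
Run each piece in time $1/k$, with a speed that is positive in the interior and vanishes to infinite order at the ends. This gives a smooth loop $\gamma_t$, $t\in\R/\Z$, for which $h=\alpha(\partial_t\gamma_t)$ is non-negative, and positive when $kt\notin\Z$. The Reeb flow $R_u$ is defined for small $|u|$ near the trace of $\gamma$, and it preserves $\alpha$. For small $\varepsilon>0$, the loop $\widetilde\gamma_t=R_{\varepsilon\sin(2\pi kt)}\circ\gamma_t$ therefore satisfies
\[
\alpha(\partial_t\widetilde\gamma_t)=h+2\pi k\varepsilon\cos(2\pi kt).
\]
This is positive where $\cos(2\pi kt)>0$. On the remaining compact set $h$ has a positive minimum, so it is positive there too if $\varepsilon$ is small. Letting $\varepsilon$ decrease to $0$ shows that $\widetilde\gamma\simeq\gamma$.
\end{proof}

\subsection{Formal Legendrians and looseness}

A \emph{formal Legendrian embedding} is a smooth embedding $f\colon L\to M$ together with a homotopy of monomorphisms $F^s\colon TL\to TM$ covering $f$, where $F^0=df$ and $F^1$ takes values in Lagrangian subspaces of $\xi$. A Legendrian embedding is regarded as a formal one by setting $F^s=df$. A \emph{formal isotopy} is a path of formal Legendrian embeddings.

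A Legendrian in an open set $U$ is \emph{loose in $U$} if $U$ contains a loose chart for it \cite{Mu}. The shape of the chart will not matter. We only use that looseness is preserved by contactomorphisms and by enlarging $U$.

\begin{theorem}[{Murphy \cite[Thm.~1.2 and the paragraph following it]{Mu}; see also \cite[\S7.7]{CE}}]\label{thm:murphy}
Let $Y$ be a contact manifold of dimension $2n+1\geq5$.
\begin{enumerate}
\item Every formal Legendrian embedding $L\to Y$ is formally isotopic to a loose Legendrian embedding.
\item Two formally isotopic loose Legendrian embeddings $L\to Y$ are Legendrian isotopic.
\end{enumerate}
\end{theorem}

\subsection{Sections of the $1$--jet bundle}

Let $n\geq2$ and give $J^1L=T^*L\oplus\R$ the contact form $dz-p\,dq$. Its Reeb flow is $R_t(q,p,z)=(q,p,z+t)$. If $e$ denotes the constant section $(0,1)$, then $R_t\circ\sigma=\sigma+te$ for every section $\sigma$.

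Every section is a formal Legendrian embedding in a natural way. Fix a Riemannian metric on $L$. For $v\in T_qL$, regard the dual covector $v^\flat\in T_q^*L$ as a vector at $\sigma(q)$ tangent to the fiber of $J^1L$, and put
\[
F^s_\sigma(v)=(1-s)\,d\sigma(v)+s\,v^\flat .
\]
For $s<1$ this map is injective, because its projection to $TL$ is $(1-s)v$. For $s=1$ it is an isomorphism onto the tangent space of the Legendrian $T_q^*L\times\{z\}$ through $\sigma(q)$. Note that $F_\sigma$ depends continuously on $\sigma$, and that $dR_t\circ F^s_\sigma=F^s_{\sigma+te}$.

\begin{definition}
Let $U\subset J^1L$ be an open set containing the image of a section $\sigma$. A \emph{model for $\sigma$ in $U$} is a Legendrian embedding $L\to U$ that is loose in $U$ and formally isotopic in $U$ to $(\sigma,F_\sigma)$.
\end{definition}

\begin{lemma}\label{lem:models}
Models have the following properties.
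\begin{enumerate}
\item A section has a model in every open set containing its image.
\item If $f$ is a model for $\sigma$ in $U$, then $R_tf$ is a model for $\sigma+te$ in every open set containing $R_t(U)$.
\item If $\sigma_0$ and $\sigma_1$ are homotopic through sections with image in $U$, then any models for them in $U$ are Legendrian isotopic in $U$.
\item A model for $0$ in $U$ is formally isotopic in $U$ to the zero section, regarded as a genuine Legendrian.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are the two parts of Theorem~\ref{thm:murphy} with $Y=U$, since a path of sections $\sigma_u$ gives a formal isotopy $(\sigma_u,F_{\sigma_u})$. Part (2) follows from $dR_t\circ F^s_\sigma=F^s_{\sigma+te}$. For (4), along the zero section we have $\xi=TL\oplus T^*L$ and $F_0^s(v)=((1-s)v,sv^\flat)$. This has Lagrangian image for every $s$, because the metric is symmetric. So $(0,(F^{us}_0)_{s})$, $u\in[0,1]$, is a formal isotopy from the genuine zero section to $(0,F_0)$.
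\end{proof}

\section{Proof of Theorem \ref{thm:jet}}

For two sections of $T^*L\oplus\R$, write $\sigma_0\sim\sigma_1$ if they are homotopic through nowhere vanishing sections.

If $\chi(L)=0$, one can rotate $e$ to $-e$ through a nowhere vanishing $1$--form. This will move the upper Reeb translate of a Legendrian to the lower one without meeting the Legendrian. In general the Euler characteristic obstructs $e\sim-e$. However, the Reeb flow itself carries a suitable section from one class to the other.

\subsection{The section}

\begin{lemma}\label{lem:section}
There is a section $\sigma$ of $T^*L\oplus\R$ with $\sigma\sim e$ and $\sigma+e\sim-e$.
\end{lemma}

\begin{proof}
Choose $1$--forms $\beta_+$ and $\beta_-$ with no common zero. A generic pair will do, since $T^*L\oplus T^*L$ has rank $2n>n$. Choose a smooth function $g$ with $g>0$ at the zeros of $\beta_+$ and $g<-1$ at the zeros of $\beta_-$. Set
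\[
\sigma=\bigl((1+g)\beta_+-g\beta_-\,,\ g\bigr).
\]
Then straight-line homotopies give
\begin{gather*}
\sigma\sim(\beta_+,g)\sim(\beta_+,1)\sim(0,1),\\
\sigma+e\sim(\beta_-,g+1)\sim(\beta_-,-1)\sim(0,-1).
\end{gather*}
Let us check the first row. In the first step a zero would require $g=0$, but there the $1$--form stays equal to $\beta_+\neq0$. In the second step a zero would require $\beta_+=0$, but there the function stays positive. In the third step the function is $1$. The second row is the same: where $g+1=0$ the $1$--form stays equal to $\beta_-\neq0$, and where $\beta_-=0$ the function stays negative.
\end{proof}

\subsection{The positive loop}

Let $K\subset J^1L$ be the union of the images of all the sections occurring in these two homotopies. It is compact and misses the zero section. Choose a model $a$ for $0$ in the open set
\[
V=\{|p|<1,\ |z|<\tfrac12\}\setminus K,
\]
and put $W=J^1L\setminus a(L)$. Since $a(L)\subset V$, we have
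\[
K\subset W\qquad\text{and}\qquad R_t(V)\subset W\ \text{ for }|t|\geq1 .
\]
The images of $\sigma$ and $\sigma+e$ lie in $K$, so we may choose a model $b$ for $\sigma$ in $W\cap R_{-1}(W)$. By Lemma~\ref{lem:models}(2), the embeddings
\[
R_1a,\qquad b,\qquad R_1b,\qquad R_{-1}a
\]
are models in $W$ for $e$, $\sigma$, $\sigma+e$ and $-e$, respectively. As $K\subset W$, Lemma~\ref{lem:models}(3) provides Legendrian isotopies in $W$,
\[
c\ \text{ from }R_1a\text{ to }b,\qquad c'\ \text{ from }R_1b\text{ to }R_{-1}a .
\]
Join them by the three Reeb segments
\[
P_+=(R_ta)_{0\leq t\leq1},\qquad Q=(R_tb)_{0\leq t\leq 1},\qquad P_-=(R_ta)_{-1\leq t\leq0}
\]
to form the following loop based at $a$:
\[
\gamma=(P_+\cdot c)\cdot Q\cdot(c'\cdot P_-).
\]
The path $Q$ is positive, and each bracket is homotopic to a positive isotopy by Lemma~\ref{lem:slide}. By Lemma~\ref{lem:corners}, $\gamma$ is homotopic to a positive loop.

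\subsection{Contractibility}

The last paragraph applies to every isotopy $c$ in $W$ from $R_1a$ to $b$. We now change $c$ so that the loop becomes contractible.

The trace of $\gamma$ is compact, so the translated loop $R_T\gamma$ lies in $W$ for some $T>1$. The path $S=(R_ta)_{1\leq t\leq T}$ also lies in $W$. Hence
\[
\lambda=S\cdot(R_T\gamma)^{-1}\cdot S^{-1}
\]
is a loop in $W$ based at $R_1a$. The square $(s,t)\mapsto R_t\circ\gamma_s$, $0\leq t\leq T$, shows that $P_+\cdot S\cdot(R_T\gamma)^{-1}\simeq\gamma^{-1}\cdot P_+\cdot S$, that is,
\[
P_+\cdot\lambda\simeq\gamma^{-1}\cdot P_+ .
\]
Replacing $c$ by $\lambda\cdot c$ thus replaces $\gamma$ by a loop homotopic to $\gamma^{-1}\cdot\gamma$. So $a$ admits a contractible positive loop in $J^1L$.

It remains to fit everything into $U$. The loop, its contraction and the set $V$ lie in a compact subset of $J^1L$. For small $\varepsilon>0$, the contactomorphism $\delta(q,p,z)=(q,\varepsilon p,\varepsilon z)$ maps this subset into $U$, and it fixes the zero section. Then $\delta\circ a$ is loose in $U$, admits a contractible positive loop in $U$, and is formally isotopic in $U$ to the zero section by Lemma~\ref{lem:models}(4). \qed

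\section{Proof of Theorem \ref{thm:loose}}\label{sec:loose}

Let $f\colon L\to M$ be loose. Identify a neighborhood of $f(L)$ with a neighborhood $U$ of the zero section of $J^1L$, so that $f$ becomes the zero section. Theorem~\ref{thm:jet} gives a loose embedding $f'\colon L\to U\subset M$, formally isotopic to $f$, with a contractible positive loop. By Theorem~\ref{thm:murphy}(2) and isotopy extension, $f=\psi\circ f'$ for a contactomorphism $\psi$ of $M$. The image of the loop under $\psi$ is a contractible positive loop based at $f$. \qed

\begin{remark}\label{rem:links}
The theorem also holds for a link each of whose components is loose in the complement of the others. Choose disjoint neighborhoods of the components, and replace $f$ by $f'$ one component at a time, in the complement of the rest. Each step is realized by an ambient contactomorphism, so the hypothesis persists. Then run the loops simultaneously.
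\end{remark}

\section{Proof of Propositions \ref{prop:ot} and \ref{prop:product}}

\begin{proof}[Proof of Proposition \ref{prop:ot}]
For $n\geq2$ a Legendrian with overtwisted complement is loose (see \cite{BEM}), and Theorem~\ref{thm:loose} applies.

For $n=1$ we replace Murphy's theorem by Eliashberg's \cite{El}, in the form \cite[Thm.~1.2]{BEM}. Let $C$ be a closed subset of an oriented $3$--manifold, with connected complement. If two positive contact structures are overtwisted in this complement and homotopic as co-oriented plane fields relative to a neighborhood of $C$, then they are homotopic as contact structures relative to a neighborhood of $C$.

Take an overtwisted disk $D\subset M\setminus L$ and a relatively compact standard neighborhood $U$ of $L$, disjoint from $D$, on which $\alpha=dz-p\,dq$. Let $L'=R_\varepsilon(L)$ with $\varepsilon>0$ small. Choose a smooth isotopy $h_t$, compactly supported in $U\setminus L$, that near $L'$ translates the coordinates $(p,z)$ by $\varepsilon(\sin\pi t,\cos\pi t-1)$. Let $\kappa$ be a cut-off function equal to $1$ near $L'$ and supported where $h_t$ is this translation. The forms
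\[
\alpha_t=h_t^*\alpha+\kappa\,\varepsilon\sin(\pi t)\,dq
\]
join $\alpha$ to $h_1^*\alpha$. They vanish nowhere, since $\alpha_t(\partial_z)=1$ on the support of $\kappa$. They agree with $\alpha$ near $C=L\cup L'\cup(M\setminus\Omega)$, where $\Omega$ is a connected, relatively compact open set containing $\overline U\cup D$.

Eliashberg's theorem and Gray stability give a diffeomorphism $\psi$, equal to the identity near $C$, such that $\Phi=h_1\circ\psi$ is a contactomorphism. On $L$ we have $\Phi=\mathrm{id}$ and $\Phi\circ R_\varepsilon=R_{-\varepsilon}$. So the positive isotopies $(\Phi\circ R_t|_L)_{0\leq t\leq\varepsilon}$ and $(R_t|_L)_{-\varepsilon\leq t\leq0}$ form a loop, and Lemma~\ref{lem:corners} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
As in \cite{PPP}, we start from the rotation $\rho_t$ of the disk through the angle $2\pi t$. It preserves $\alpha=\alpha_N+r^2d\theta$, has Hamiltonian $2\pi r^2$, and fixes $Z=N\times\{0\}$ pointwise.

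Take a compactly supported Hamiltonian equal to $r\cos\theta$ near $L\cap Z$. Its contact vector field is nowhere tangent to $Z$ along $L\cap Z$. Its flow for a small time is thus a contactomorphism $G$ with $G(L\cap Z)\cap Z=\emptyset$. Consider the loop $\gamma_t=\rho_t\circ G^{-1}\circ\rho_t\circ G|_L$. Write $(G^{-1})^*\alpha=\mu\alpha$, with $\mu>0$. For $x\in L$ and $w=\rho_t(G(x))$ we have
\[
\alpha(\partial_t\gamma_t(x))=2\pi\,r^2(G^{-1}(w))+2\pi\,\mu(w)\,r^2(w).
\]
If this vanished, both $w$ and $G^{-1}(w)$ would lie in $Z$. Then $w=G(x)$, so $x\in L\cap Z$ and $G(x)\in Z$, contrary to the choice of $G$.
\end{proof}

\end{document}
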